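\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand\theenumi{\alph{enumi}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathcal P}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cF{\mathcal F}
\newcommand\ft{\mathfrak t}
\newcommand\om{\omega}
\newcommand\eps{\epsilon}
\newcommand\Phinv{\Phi^{-1}}
\newcommand\ol{\overline}
\newcommand\br{\mathrm{brok}}
\newcommand\step[2]{\smallskip\noindent\textsc{Step #1}: \emph{#2}}

\title{Tropical Fukaya algebras without rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

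\begin{document}
\maketitle

\section{Statement of results}

This paper concerns the Fukaya algebra of a Lagrangian in a symplectic manifold that is degenerated by a multiple cut. Venugopalan and Woodward \cite[Theorem 1.6]{VW} proved that this algebra is homotopy equivalent to a broken version, which counts disks in the pieces of the degeneration. Their theorem assumes that the Lagrangian is rational, and that the polyhedral decomposition governing the cut has a cutting datum.

We remove the first hypothesis entirely. The second cannot be removed, and for generic decompositions we determine exactly when it holds. We also carry the theorem over to cuts whose moment map takes values in an affine manifold with singularities, in general after a small refinement of the cut.

\subsection{Multiple cuts}

We use the terminology of \cite{VW}. Let $T$ be a torus of dimension $n$. Let $\PP$ be a finite decomposition of $\ft^\vee$ into simple polyhedra with rational normals, each having a vertex. For $P\in\PP$, let $T_P\subset T$ be the subtorus whose Lie algebra $\ft_P$ annihilates $TP$. A \emph{tropical Hamiltonian action} on a compact symplectic manifold $(X,\om)$ is a map $\Phi:X\to\ft^\vee$ whose $\ft_P^\vee$-component generates a free $T_P$-action near $\Phinv(P)$, for each $P$.

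The \emph{cut spaces} are $X_P=\Phinv(P^\circ)/T_P$. Collapsing these orbits for all $P$ at once gives a quotient map
\[ \varpi:X\to X_\infty=\bigsqcup_P X_P, \]
and the closure $\ol X_P$ of $X_P$ is a symplectic orbifold. The \emph{cut locus} is the preimage under $\Phi$ of the cells of positive codimension.

For $Q\subseteq P$, let $C_{Q,P}\subset\ft_Q^\vee$ be the projection of the cone of $P$ along $Q$. These cones form the \emph{fan at $Q$}.

\begin{definition}{\rm(Dual complex, cutting datum \cite[Section 3.3]{VW})}
A \emph{dual complex} assigns to each $Q\in\PP$ a polytope $Q^\vee\subset\ft_Q$ whose normal fan is the fan at $Q$, so that the face with normal cone $C_{Q,P}$ is a translate of $P^\vee$. A \emph{cutting datum} consists of a dual complex, inner products on the spaces $\ft_P$ that agree under restriction, and thickenings $\tilde P\cong P\times P^\vee$ of the cells in $\ft^\vee$. Near a face $Q$ of $P$, the fibers of $\tilde P$ must run along those of $\tilde Q$, orthogonally to $P$.
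\end{definition}

A cutting datum divides $X$ into pieces $\Phinv(P^\blacksquare)\times P^\vee$, where $P^\blacksquare$ is a truncation of $P$. Replacing each $P^\vee$ by $\nu P^\vee$ gives the neck-stretched manifold $X^\nu$, with $X^1=X$. The limit $\nu\to\infty$ is the broken manifold.

Let $L\subset X$ be a compact Lagrangian brane disjoint from the cut locus. The algebra $CF(L)$ counts treed disks in $X$, and $CF_\br(L)$ counts broken treed disks. A disk $u$ is weighted by $q^{\om(u)}$ in the Novikov ring $\Lambda_{\ge0}$. Both counts are regularized by the method of Cieliebak and Mohnke \cite{CM}, using a stabilizing divisor.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $(X,\om,\Phi,\PP)$ be a tropical Hamiltonian action with a cutting datum, and let $L$ be any Lagrangian brane disjoint from the cut locus. There are a stabilizing divisor and coherent regular perturbation data for which $CF(L)$ and $CF_\br(L)$ are strictly unital, convergent $A_\infty$ algebras over $\Lambda_{\ge0}$, related by a convergent curved homotopy equivalence.

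Moreover, the same counts give such an equivalence when areas are measured by any class in a neighborhood of $[\om]$ in $H^2(X_\infty,L;\R)$.
\end{theorem}

No rationality is asked of $\om$, of $L$, or of the positions of the cuts. The divisors of \cite[Proposition 5.25]{VW} require every cut space to be rational. So the theorem is new even for rational $L$ when the cut spaces are irrational.

Call $\PP$ \emph{regular} if its top-dimensional cells are the domains of linearity of a convex piecewise linear function. Call it \emph{generic} if the fan at each cell is the normal fan of a simplex.

\begin{theorem}\label{thm:datum}
\begin{enumerate}
\item A dual complex exists if and only if $\PP$ is regular.
\item A dual complex whose cells are products of simplices extends, after scaling, to a cutting datum. In particular, a generic $\PP$ has a cutting datum if and only if it is regular.
\item If $n\ne2$, every generic $\PP$ is regular. For $n=2$, there is a tropical Hamiltonian action on $S^2\times S^2$ whose decomposition is generic and has no dual complex.
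\end{enumerate}
\end{theorem}

\begin{corollary}
If $\PP$ is generic and $n\neq2$, then the unbroken and broken Fukaya algebras are homotopy equivalent for every Lagrangian brane disjoint from the cut locus.
\end{corollary}

An extension to moment maps with values in an affine manifold with singularities is suggested after \cite[Theorem 1.6]{VW}. By Theorem \ref{thm:datum}(c), any such extension has to assume a dual complex. In Section \ref{sec:affine} we call a cut by free torus actions that comes with a dual complex \emph{polarized}. The notion includes all regular decompositions of $\ft^\vee$.

\begin{theorem}\label{thm:affine}
Every polarized cut has a refinement that is a tropical Hamiltonian action with values in a vector space and has a cutting datum. Its cut locus may be taken in any given neighborhood of the original one, so Theorem \ref{thm:main} applies to it for any $L$ disjoint from the original cut locus. If the dual complex is a simplicial complex of unimodular simplices, then the refinement has the same strata and torus actions as the original cut.
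\end{theorem}

\subsection{Method, earlier work and limitations}

For Theorem \ref{thm:main} we count disks using a rational form $\om'$ near $\om$, and then measure their areas with $\om$. Reweighting counts in this way is Fukaya's trick \cite{F}. The difficulty is the order of choices. How close $\om'$ must be to $\om$ depends on the almost complex structures used. These depend on the divisor, and the divisor depends on $\om'$. In addition, all estimates must be uniform in the neck length.

We therefore fix an almost complex structure first, and build a divisor that is almost holomorphic for it and exactly cylindrical near the cuts (Proposition \ref{prop:div}). A stratum by stratum version of Donaldson's construction appears in \cite[Proposition 5.17]{VW}. Ours takes place in $X$ instead of the cut spaces, and provides the control just described. Compactness, gluing and transversality for a rational form are quoted from \cite{VW} as Theorem \ref{thm:VW}.

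The case of a single cut and a rational Lagrangian is due to Charest and Woodward \cite{CW2}. They also produce weakly stabilizing divisors for irrational Lagrangians in an unbroken manifold \cite{CW1}. Donaldson hypersurfaces for rational approximations of an irrational form appear in Opshtein \cite{O}. The sequels \cite{VW2,VW3,W} extend \cite{VW} in other directions and retain the cutting datum.

Theorem \ref{thm:datum}(a) and the first sentence of (c) are the classical theory of reciprocal figures \cite{Da,Aur}, for which we include short proofs. Modelling a cut on the fan of a simplex, as we do for Theorem \ref{thm:affine}, is an idea of Farajzadeh Tehrani and Zinger \cite{TZ}.

Two points remain open. First, we do not decide whether every regular decomposition has a cutting datum; those not covered by Theorem \ref{thm:datum}(b) are treated through Theorem \ref{thm:affine}. Second, Theorem \ref{thm:main} compares two algebras built from one divisor. It holds for every sufficiently good approximation $\om'$, but we do not compare the algebras coming from different approximations.

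\section{Dual complexes and cutting data}

\begin{proof}[Proof of Theorem \ref{thm:datum}{\rm(a)}]
If a convex function $h$ defines $\PP$, its subdifferentials along the cells form a dual complex.

Conversely, suppose a dual complex is given. Let $W$ be a wall between top-dimensional cells $P_-$ and $P_+$. Let $\lambda_W$ be the affine function that vanishes on $W$ and whose slope is the edge vector $P_+^\vee-P_-^\vee$. It is positive on $P_+^\circ$. Around a cell $Q$ of codimension two, the slopes are the sides of the polygon $Q^\vee$. Hence the sum of the $\lambda_W$ around $Q$ is constant, and it is zero because it vanishes on $Q$.

The complement of the cells of codimension at least three is simply connected. So summing the $\lambda_W$ along paths defines a continuous piecewise linear function. It bends strictly upwards across every wall, and therefore is convex and defines $\PP$.
\end{proof}

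\begin{proof}[Proof of Theorem \ref{thm:datum}{\rm(b)}]
Give $\ft_P$ the inner product for which $P^\vee$ is an orthogonal product of regular simplices with unit edges. It is characterized by the conditions that all edges have length one and all parallelogram faces are squares. These inner products therefore agree under restriction, and we use them to identify $\ft_P$ with $\ft_P^\vee$. Let $c_P$ be the barycenter of $P^\vee$. For $Q\subset P$, viewing $P^\vee$ as a face of $Q^\vee$, we have
\begin{equation}\label{eq:center}
c_P-c_Q\in C_{Q,P}^\circ\subset\ft_P^\perp .
\end{equation}

By induction on $\dim P$ we choose linear maps $\iota_P(x):\ft_P\to\ft^\vee$, smooth in $x\in P$, which are right inverse to the projection $\ft^\vee\to\ft_P^\vee=\ft_P$. For a proper face $Q$, a point $y\in Q$ and a small $\sigma\in C_{Q,P}$, we prescribe
\[ \iota_P\big(y+\iota_Q(y)\sigma\big)=\iota_Q(y)|_{\ft_P}. \]
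Points of this form cover a neighborhood of $\partial P$. The prescriptions agree on overlaps, by the same identity for lower-dimensional cells. Right inverses form an affine space, so the family extends over $P$.

For small $\eps>0$, set
\[ \tilde P=\{x+\iota_P(x)\xi \,:\, x\in P,\ \xi\in\eps(P^\vee-c_P)\}. \]
Only a compact part of $\ft^\vee$ meets $\Phi(X)$, so one $\eps$ suffices. The parametrization is an embedding of $P\times P^\vee$. It sends each facet into an affine hyperplane, so $\tilde P$ is a polyhedron. By construction, near $Q$ its fibers run along those of $\tilde Q$ and are orthogonal to $P$. By \eqref{eq:center}, the fiber of $\tilde P$ over the point corresponding to $\eps(c_P-c_Q)$ is exactly a face of a fiber of $\tilde Q$. Thus the thickenings fit together as required in \cite[Remark 3.41]{VW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:datum}{\rm(c)}]
Let $\PP$ be generic, and let $\Sigma$ be the union of the cells of positive codimension. For such a cell $Q$, the simplex dual to the fan at $Q$ is unique up to translation and positive scaling. Passing to a face identifies the possible scales for $Q$ with those for any $P\supset Q$ in $\Sigma$. The scales thus form a flat $\R_{>0}$-bundle over $\Sigma$, and a dual complex is a flat section of it.

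For $n=1$ the set $\Sigma$ is discrete. For $n\ge3$ it is simply connected, because $\ft^\vee$ is obtained from it by attaching $n$-cells and half-spaces. In both cases a flat section exists. The case $n=2$ is the following example.
\end{proof}

\begin{example}\label{ex:pin}
Take the triangle with vertices $v_0=(0,0)$, $v_1=(1,0)$, $v_2=(0,1)$, and attach rays at these vertices in the directions $(-2,-1)$, $(2,-1)$, $(-1,2)$ respectively. This gives a generic decomposition of $\R^2$.

Suppose it has a dual complex, and let $w_{ij}>0$ be the lattice length of the edge dual to $v_iv_j$. The triangle dual to a vertex closes up exactly when the primitive outgoing directions, weighted by these lengths, add up to zero. At the three vertices this gives
\[ w_{01}=2w_{02},\qquad w_{01}=w_{12},\qquad w_{12}=w_{02}, \]
which is impossible.

Let $X=S^2\times S^2$ have moment polytope $[-3,4]\times[-1,8]$. The first two rays have normals $(1,-2)$ and $(1,2)$, and meet the interior of the bottom side. The third has normal $(2,1)$ and meets the interior of the left side. Each of these normals forms a lattice basis with the normal of the side that it meets. Hence all the torus actions are free, and this is a tropical Hamiltonian action.
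\end{example}

The example satisfies the hypothesis of \cite[Proposition 3.28(b)]{VW}. That criterion for a cutting datum therefore needs a further assumption, as does the remark in \cite[Section 2.1]{VW2} that a dual complex always exists. The construction in the former does not match the inner products at the two ends of an edge. We make no use of either statement.

\section{Basic forms and rational approximation}

Fix a cutting datum and a symplectic cylindrical structure \cite[Definition 3.37, Lemma 3.39, Proposition 3.67]{VW}. For each $P$, this identifies a neighborhood $N_P$ of $\Phinv(P)$ with $Z_P\times B_P$. Here $Z_P\to Y_P$ is a principal $T_P$-bundle with a connection $\alpha_P$, and $B_P\subset\ft_P$ is a ball about the origin. In terms of the projections $\pi_P:N_P\to Y_P$ and $t_P:N_P\to B_P$,
\begin{equation}\label{eq:cyl}
\om=\pi_P^*\om_P+d\langle t_P,\alpha_P\rangle .
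\end{equation}
The map $t_P$ is the moment map, normalized to vanish on $\Phinv(P)$.

For $\xi\in\ft_P$, write $\xi_X$ for the generating vector field and $V_\xi$ for translation along $B_P$. These fields span $\cV_P=\ker d\pi_P$. The $\om$-orthogonal complement of $\cV_P$ is $H_P=\ker\alpha_P\cap\ker dt_P$.

The structures are compatible in the following sense. If $Q\subset P$, then near $\Phinv(Q)$ the quantities $t_P,\alpha_P$ are the orthogonal projections of $t_Q,\alpha_Q$ to $\ft_P$, and the fields $\xi_X,V_\xi$ for $\xi\in\ft_P$ are the same in both structures. This is what extends the $P$-structure slightly past the boundary of $\Phinv(P)$. We shrink the sets $N_P$ and scale down the dual complex whenever convenient. Scaling has no effect on the set of tropical graphs.

\begin{definition}{\rm(Basic forms)}
A differential form is \emph{$P$-basic} if it is locally a pullback by $\pi_P$. It is \emph{basic} if it is $P$-basic near $\Phinv(P)$ for every $P$.
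\end{definition}

Near $\Phinv(Q)$, a $Q$-basic form is $P$-basic for all $P\supseteq Q$. Basic forms are a case of Verona's controlled forms on a stratified space \cite{Ve}, and the next two lemmas follow his argument.

\begin{lemma}\label{lem:cutoff}{\rm(Basic cutoff functions)}
\begin{enumerate}
\item For each $Q$ there is a smooth function $b_Q:\ft_Q\to[0,1]$, compactly supported in the open unit ball and equal to $1$ on $\{|t|\le2/3\}$, such that for every $P\supseteq Q$ the function $b_Q$ is locally invariant under $\ft_P$-translations near $C_{Q,P}$.
\item Every open cover of $X_\infty$ has a subordinate partition of unity consisting of basic functions.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by induction on $\dim\ft_Q$. A nonzero point of $\ft_Q$ lies in some $C_{Q,P}^\circ$ with $P\ne Q$. Split $t=t'+t''\in\ft_P^\perp\oplus\ft_P$. Products $f(t')b_P(t''/\rho)$, with $f$ a bump function and $\rho$ small, are bump functions around that point with the required invariance.

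Add finitely many of these and compose with a function of one variable. This gives a function with the same invariance, supported in $\{2/3<|t|<1\}$ and equal to $1$ near the sphere $|t|=5/6$. Redefine it to be $1$ inside that sphere.

For (b), the functions $(f\circ\pi_Q)\,b_Q(t_Q/\rho)$ are basic bump functions of arbitrarily small support around any point of $X_Q$.
\end{proof}

\begin{lemma}\label{lem:derham}{\rm(De Rham theorem)}
Basic forms that vanish on $L$ compute $H^*(X_\infty,L;\R)$. Basic forms compute $H^*(X_\infty;\R)$, and their germs along $\varpi^{-1}(\ol X_P)$ compute $H^*(\ol X_P;\R)$.
\end{lemma}

\begin{proof}
Basic forms define a complex of sheaves on $X_\infty$, and these sheaves are fine by Lemma \ref{lem:cutoff}(b). The stalk at $y\in X_P$ consists of the germs of forms on $Y_P$ at $y$. By the Poincar\'e lemma, the complex resolves the constant sheaf, and so does its restriction to $\ol X_P$. By the relative Poincar\'e lemma, the subcomplex of forms vanishing on $L$ resolves the extension by zero of the constant sheaf on $X_\infty-L$.
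\end{proof}

The form $\om$ is not basic, but it has a basic representative. Patch the one-forms $\langle t_Q,\alpha_Q\rangle$, each used near points of $X_Q$, by a basic partition of unity. For $Q\subset P$, the difference $\langle t_Q,\alpha_Q\rangle-\langle t_P,\alpha_P\rangle$ is $P$-basic. So we obtain a one-form $\vartheta$ on $X$, vanishing near $L$, such that $\vartheta-\langle t_P,\alpha_P\rangle$ is $P$-basic near $\Phinv(P)$ for all $P$. By \eqref{eq:cyl}, the closed form $\om-d\vartheta$ is basic. We write
\[ [\om]\in H^2(X_\infty,L;\R) \]
for its class. It pulls back to the symplectic class of $(X,L)$. On $\ol X_P$ it restricts to the class of the reduced form, since $\vartheta$ vanishes on the collapsed orbits.

Choose closed basic forms $\eta_1,\dots,\eta_r$, vanishing on $L$, whose classes are a basis of $H^2(X_\infty,L;\R)$.

\begin{proposition}\label{prop:approx}{\rm(Rational approximation)}
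For a dense set of small $x\in\R^r$, the form $\om'=\om+\sum_j x_j\eta_j$ has the following properties.
\begin{enumerate}
\item It is symplectic, $L$ is Lagrangian for it, and it has the same tropical moment map and cylindrical structure as $\om$.
\item For some $m\ge1$ and all $k\in m\Z$, there is a Hermitian line bundle $\cL^k\to X$ with a connection of curvature $-2\pi ik\om'$ and a flat unit section over $L$. On $N_P$ it has the form
\begin{equation}\label{eq:bundle}
\cL^k=\pi_P^*\cL^k_P,\qquad \nabla=\pi_P^*\nabla^P-2\pi ik\langle t_P,\alpha_P\rangle,
\end{equation}
and for $Q\subset P$, sections pulled back from $Y_Q$ are pulled back from $Y_P$.
\end{enumerate}
In particular, $L$ and all the cut spaces are rational for $\om'$.
\end{proposition}

\begin{proof}
Adding a small closed basic form changes only the term $\om_P$ in \eqref{eq:cyl}. This proves (a).

For a dense set of $x$, some multiple $m[\om']$ comes from $H^2(X_\infty,L;\Z)$. The sheaf of basic functions is fine. By the exponential sequence, this integral class is the relative Chern class of a Hermitian line bundle on $X_\infty$ that has basic transition functions and is trivialized over $L$. Choose a connection with basic connection forms for which the trivialization is flat. By Lemma \ref{lem:derham}, after adding a basic one-form vanishing on $L$, its curvature is $-2\pi im(\om'-d\vartheta)$. Pull the bundle back to $X$, add $-2\pi im\vartheta$ to the connection, and take tensor powers. The defining property of $\vartheta$ gives \eqref{eq:bundle}.
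\end{proof}

\section{Cylindrical stabilizing divisors}

Call a metric on $X$ \emph{split} if, near each $\Phinv(P)$, it is $T_P$-invariant, makes $\cV_P$ orthogonal to $H_P$, and satisfies $|V_\xi+\zeta_X|^2=|\xi|^2+|\zeta|^2$. These conditions are convex, and those for $Q$ imply those for $P\supset Q$. So split metrics exist by Lemma \ref{lem:cutoff}(b).

Polar decomposition of $\om$ with respect to a split metric gives a compatible almost complex structure $J$, fixed from now on. Its own metric is split. Polar decomposition of $\om'$ with respect to that metric gives an $\om'$-compatible structure $J'$, and $J'\to J$ as $\om'\to\om$. The metric $g=\om'(\cdot,J'\cdot)$ is again split, and near $\Phinv(P)$ we have
\[ J'V_\xi=\xi_X,\qquad J'H_P=H_P . \]
Restricting $J'$ to $H_P$ along $Z_P$ gives a compatible almost complex structure on $Y_P$.

In this section norms and distances are taken in the metric $g_k=kg$. For a section $s$ we write $|s|_1=|s|+|\nabla s|$. A sequence of sections of $\cL^k$ is \emph{asymptotically holomorphic} if it is bounded in $C^2$ and $\ol\partial s$ is $O(k^{-1/2})$ in $C^1$. We suppress the index $k$.

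\subsection{A quantitative form of Donaldson's theorem}

We need to know that the transversality gained from a perturbation is nearly as large as the perturbation itself.

\begin{lemma}\label{lem:don}
Let $Y$ be a prequantized symplectic manifold with a compatible almost complex structure, and let $K\subset Y$ be compact. There are constants $c,C>0$ with the following property. Given $\kappa>0$ and $C_0>0$, let $\delta>0$ be small enough, and let $\sigma$ be asymptotically holomorphic with $|\sigma|_1\le C_0$. Then for large $k$ there is an asymptotically holomorphic $\tau$, supported within distance $O(k^{1/6})$ of $K$, such that
\[ |\tau|_1\le C\delta e^{-c\,d(\cdot,K)^2},\qquad |\sigma+\tau|_1\ge\delta^{1+\kappa}\ \text{ on }K . \]
\end{lemma}

\begin{proof}
We use two local results of Donaldson \cite{D}; see also \cite{Au}.
\begin{itemize}
\item For each $y\in K$ there is an asymptotically holomorphic peak section $\sigma_y$, supported within distance $O(k^{1/6})$ of $y$. It is bounded below near $y$, and its $C^2$ norm is at most $Ce^{-c\,d(\cdot,y)^2}$.
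\item There is an exponent $p_0$ such that, for small $\delta'$, large $k$ and any asymptotically holomorphic $\sigma'$ with $|\sigma'|_1\le C_0+1$, some $w$ with $|w|\le\delta'$ satisfies $|\sigma'-w\sigma_y|_1\ge c\,\delta'\log(1/\delta')^{-p_0}$ on the unit ball about $y$. This is \cite[Theorem 20]{D} applied to $\sigma'/\sigma_y$.
\end{itemize}

Put $\ell=\log(1/\delta)$ and $\Delta=\ell^{1/(2\dim Y+2)}$. Choose a maximal $1$-separated subset of $K$. Divide it into $N\le C\Delta^{\dim Y}\le C\ell^{1/2}$ classes, each of which is $\Delta$-separated. Set $\delta_1=\delta$ and $\delta_{j+1}=c'\delta_j\ell^{-p_0}$, with $c'$ a small constant. Then
\[ \delta_N\ge\delta\exp\big(-O(\ell^{1/2}\log\ell)\big)\ge\delta^2 . \]

At step $j$, apply the second result with $\delta'=\delta_j$ at all points of the $j$-th class, and subtract all the resulting sections $w\sigma_y$. On the unit ball about such a point $y$, its own term gives the lower bound $c\,\delta_j(2\ell)^{-p_0}$. The other terms of the same step contribute at most $C\delta_je^{-c\Delta^2}$. This is less than a quarter of the bound when $\ell$ is large. The later steps contribute at most $C\delta_{j+1}$, which is also less than a quarter by the choice of $c'$.

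The final section therefore satisfies $|\cdot|_1\ge\frac12c\,\delta_N(2\ell)^{-p_0}\ge\delta^{1+\kappa}$ on $K$. Summing the Gaussian bounds gives the estimate for $\tau$.
\end{proof}

\subsection{Construction of the divisor}

\begin{proposition}\label{prop:div}
Let $0<\theta<1/2$. For all large $k\in m\Z$, there is a section $s$ of $\cL^k$ such that
\begin{enumerate}
\item $\nabla s\ne0$ and $|\ol\partial s|\le\theta|\nabla s|$ along $D=s^{-1}(0)$;
\item near each $\Phinv(P)$, the section $e^{\pi k|t_P|^2}s$ is pulled back from $Y_P$;
\item on $L$, the ratio of $s$ to the flat unit section has positive real part.
\end{enumerate}
\end{proposition}

\begin{proof}
We first build an asymptotically holomorphic section $S$ that is close to a cylindrical model near each stratum. We then replace it by those models.

Let $d_P$ be the distance to $\Phinv(P)$. Near a point of $\Phinv(R^\circ)$, the sets $\Phinv(P)$ are preimages of polyhedral cones under the submersion $t_R$. By compactness there is a constant $C_1\ge1$, independent of $k$, with
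\begin{equation}\label{eq:dist}
d_{P\cap Q}\le C_1(d_P+d_Q)
\end{equation}
whenever $\Phinv(P)$ meets $\Phinv(Q)$. If these sets are disjoint, their distance grows like $\sqrt k$. For large $k$ it exceeds all the other scales below, so such pairs cause no difficulty.

We choose small constants $\eps$, $\kappa$, $\delta$ in this order, and then $k$ large. The constants $c,C$ do not depend on $\delta$ or $k$, and $c$ does not depend on $\eps$. Put
\[ \ell=\log(1/\delta),\qquad \rho_P=d_P/\sqrt\ell,\qquad r_j=\eps^j,\qquad a_0=1,\quad a_{j+1}=a_j+5r_j^2 . \]

\step{1}{Gaussian extension.}
For a compactly supported section $\tau$ over $Y_P$, define a section over $X$ by
\[ E_P\tau=b_P(k^{1/3}t_P)\,e^{-\pi k|t_P|^2}\,\pi_P^*\tau . \]
By \eqref{eq:bundle},
\[ \nabla\big(e^{-\pi k|t_P|^2}\pi_P^*\tau\big)=e^{-\pi k|t_P|^2}\big(\pi_P^*\nabla^P\tau-2\pi k\langle t_P,dt_P+i\alpha_P\rangle\,\pi_P^*\tau\big). \]
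The form $dt_P+i\alpha_P$ has type $(1,0)$, and $d\pi_P$ is complex linear up to an error $O(|t_P|)$. The cutoff contributes exponentially small terms. Hence $E_P\tau$ is asymptotically holomorphic if $\tau$ is.

\step{2}{The section $S$.}
We choose sections $\tau_P$ over $Y_P$ by induction on $p=\dim P<n$. The restriction of $\sum_{Q\subsetneq P}E_Q\tau_Q$ to $Z_P$ is $T_P$-invariant, so it defines an asymptotically holomorphic section over $Y_P$. Apply Lemma \ref{lem:don} to it, with $K=\Phinv(P)/T_P$ and with $\delta^{a_p}$ in place of $\delta$. Let $\tau_P$ be the perturbation and $\sigma_P$ the perturbed section. Then
\begin{equation}\label{eq:sizes}
|E_P\tau_P|_1\le C\delta^{\,a_p+c\rho_P^2},\qquad |\sigma_P|_1\ge\delta^{(1+\kappa)a_p}\ \text{ on }\Phinv(P)/T_P .
\end{equation}
The cylindrical model for $P$ is
\[ s_P=\sum_{Q\subseteq P}E_Q\tau_Q . \]

Auroux, Gayet and Mohsen \cite{AGM} construct an asymptotically holomorphic section $\sigma_L$ whose support shrinks to $L$, and whose ratio to the flat section on $L$ has real part bounded below by a positive constant. Apply Lemma \ref{lem:don} once more, with $K=X$ and with $\delta^{a_n}$, to obtain
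\[ S=\sigma_L+\sum_{\dim P<n}E_P\tau_P+\tau,\qquad |\tau|_1\le C\delta^{a_n},\qquad |S|_1\ge\delta^{(1+\kappa)a_n}. \]

\step{3}{Comparison with the models.}
For $p=\dim P<n$, set
\[ W_P=\{\rho_P<r_p\}\cap\bigcap_{R\subsetneq P}\{\rho_R>r_{\dim R}/2\}. \]
We claim that on $W_P$
\begin{equation}\label{eq:compare}
|S-s_P|_1\le C\delta^{\,r_{n-1}^2}\,|S|_1 .
\end{equation}

Let $x\in W_P$. A point $x_0$ of $\Phinv(P)$ nearest to $x$ lies in $\Phinv(P^\circ)$, by the definition of $W_P$. The map $t_P$ is a Riemannian submersion for $g$, with horizontal fields $V_\xi$. So $x$ is obtained from $x_0$ by translation in $B_P$, and $d_P(x)=\sqrt k\,|t_P(x)|$.

For $Q\subseteq P$, we have $t_Q(x)=t_Q(x_0)+t_P(x)$ near the support of $E_Q\tau_Q$, with $t_Q(x_0)\in C_{Q,P}\subset\ft_P^\perp$. Also $k^{1/3}t_P(x)\to0$ as $k\to\infty$, so the cutoff in $E_Q$ takes the same value at $x$ and $x_0$. It follows that
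\[ s_P=e^{-\pi k|t_P|^2}\pi_P^*\sigma_P\quad\text{on }W_P . \]
Taking the derivative along $H_P$ and using \eqref{eq:sizes}, we obtain
\begin{equation}\label{eq:lower}
|s_P|_1\ge c\,\delta^{(1+\kappa)a_p+\pi r_p^2}\quad\text{on }W_P.
\end{equation}

Next we bound the terms of $S-s_P$ on $W_P$. The section $\sigma_L$ vanishes there. The section $\tau$, and the terms $E_Q\tau_Q$ with $\dim Q>p$, are at most $C\delta^{a_{p+1}}$.

The remaining terms have $\dim Q\le p$ and $Q\not\subseteq P$. Then $R=P\cap Q$ has dimension $i<\dim Q\le p$. By \eqref{eq:dist}, for small $\eps$,
\[ \rho_Q\ge \frac{r_i}{2C_1}-r_p\ge\frac{r_i}{4C_1}. \]
On the other hand, $a_{p+1}-a_{i+1}\le10\eps^2r_i^2$. For small $\eps$ this gives $a_{\dim Q}+c\rho_Q^2\ge a_{p+1}$. So by \eqref{eq:sizes} these terms are also at most $C\delta^{a_{p+1}}$.

Choose $\kappa$ so that $\kappa a_n\le(4-\pi)r_{n-1}^2$. Comparison with \eqref{eq:lower} gives $|S-s_P|_1\le C\delta^{r_{n-1}^2}|s_P|_1$. For small $\delta$ this implies \eqref{eq:compare}.

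\step{4}{A basic partition of unity.}
For small $\eps$, inequality \eqref{eq:dist} has two further consequences. The sets $W_P$ with a given $\dim P$ are disjoint, and $W_P$ meets $\Phinv(P')$ only if $P\subseteq P'$. By induction on $p=\dim P<n$, define
\[ \chi_P=b_P\Big(\frac{\sqrt k\,t_P}{r_p\sqrt\ell}\Big)\Big(1-\sum_{\dim R<p}\chi_R\Big)\quad\text{on }W_P, \]
and $\chi_P=0$ elsewhere.

We check inductively that $\sum_{\dim R\le p}\chi_R$ equals $1$ wherever $\rho_R\le\frac23r_{\dim R}$ for some $R$ of dimension at most $p$. Indeed, at such a point either the sum over lower dimensions is already $1$, or the point lies in $W_R$ with $\dim R=p$ and the factor $b_R$ equals $1$. In particular each $\chi_P$ is compactly supported in $W_P$, hence smooth, and $\sum_P\chi_P=1$ near the cut locus.

The derivatives satisfy $|d\chi_P|\le C$. Each $\chi_P$ is basic, by Lemma \ref{lem:cutoff}(a) and the second consequence above.

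\step{5}{Conclusion.}
Put
\[ s=S+\sum_{\dim P<n}\chi_P\,(s_P-S). \]
If $\dim P'<n$, then near $\Phinv(P')$ we have $s=\sum_{P\subseteq P'}\chi_Ps_P$. Each of these terms is $e^{-\pi k|t_{P'}|^2}$ times a pullback from $Y_{P'}$. This proves (b). On $L$ we have $s=\sigma_L+O(\delta)$, which proves (c).

By \eqref{eq:compare}, $|s-S|_1\le\theta'|S|_1$ on all of $X$, where $\theta'\to0$ as $\delta\to0$. At a zero of $s$ it follows that
\[ |\nabla s|\ge(1-\theta')|S|_1,\qquad |\ol\partial s|\le\theta'|S|_1+O(k^{-1/2}). \]
Since $|S|_1\ge\delta^{(1+\kappa)a_n}$, we obtain (a) by taking $\delta$ small and then $k$ large.
\end{proof}

By (a) and (b), $D$ is a smooth hypersurface, and near $\Phinv(P)$ it is the preimage of a hypersurface $D_P\subset Y_P$. Once the necks are thin enough, the $D_P$ form a broken Donaldson divisor of degree $k$ for $\om'$, in the sense of \cite[Definition 5.12]{VW}. By (c), $D$ is disjoint from $L$, and $u\cdot D=k\om'(u)$ for every disk $u$ with boundary on $L$.

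\begin{lemma}\label{lem:adapt}{\rm(Adapted almost complex structure)}
For small $\theta$, there is an almost complex structure $J_0$ with $J_0(TD)=TD$ and $|J_0-J'|\le C\theta$, where $C$ is independent of $k$, such that near each $\Phinv(P)$ the structure $J_0$ is $P$-cylindrical with connection $\alpha_P$.
\end{lemma}

\begin{proof}
Consider endomorphisms $A$ of $TX$ that satisfy $A(TD)\subset TD$ and $|A-J'|\le C\theta$, and that near each $\Phinv(P)$
\begin{itemize}
\item agree with $J'$ on $\cV_P$ and preserve $H_P$;
\item are invariant under the flows of $\xi_X$ and $V_\xi$, for $\xi\in\ft_P$.
\end{itemize}

Such an $A$ exists near the orbit over any $y\in X_P$. If $y\notin D_P$, lift the almost complex structure of $Y_P$ to $H_P$. If $y\in D_P$, let $\Pi$ be the orthogonal projection onto a distribution near $y$ that extends $TD_P$, and lift $\Pi J'\Pi+(1-\Pi)J'(1-\Pi)$ instead. Proposition \ref{prop:div}(a) gives the bound on $|A-J'|$ along the orbit, and hence near it.

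The conditions are convex and are preserved by basic partitions of unity, so a global $A$ exists. Set $J_0=A(-A^2)^{-1/2}$, using the power series about the identity. This is an almost complex structure. It preserves the subspaces that $A$ preserves, has the same invariance, and equals $J'$ on $\cV_P$.
\end{proof}

\section{The homotopy equivalence}

\subsection{Taming for all neck lengths}

Let $\psi_\nu:X^\nu\to X$ be the map that contracts each $\nu P^\vee$ to $P^\vee$ by scaling. Let $\psi_P:X_P\to\Phinv(P)/T_P$ be induced by a squashing map of the cylindrical ends \cite[Definition 7.23]{VW}. The map $\psi_P$ sends a punctured holomorphic curve to a representative of its class in $\ol X_P$.

On each piece of its domain, either map is the identity on the compact factor and a map $\aleph$ on the neck coordinate. The derivative $\aleph'$ is symmetric, with $0\le\aleph'\le1$. The next lemma is the estimate of \cite[Lemma 7.8]{VW}, carried out for several forms at once.

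\begin{lemma}\label{lem:tame}
Let $\cF$ be a finite set of basic two-forms, and let the necks be so thin that these forms are $P$-basic on the $P$-neck. Let $J_0$ be cylindrical with connections $\alpha_P$, and tamed by $\om'\pm\eta$ for all $\eta\in\cF$. Then $J_0$ has a $C^0$-neighborhood $\cU$ among cylindrical almost complex structures such that
\[ \psi^*(\om'\pm\eta)(v,J_1v)\ge0 \]
for all $J_1\in\cU$ and $\eta\in\cF$. Here $\psi$ is any of the maps $\psi_P$ or $\psi_\nu$, $1\le\nu<\infty$. For $\psi_\nu$ the inequality is strict when $v\ne0$.
\end{lemma}

\begin{proof}
Consider a piece of $X^\nu$ with neck coordinate $y\in\nu P^\vee$, and let $t$ be the moment coordinate of $\aleph(y)$. There
\[ \psi^*(\om'\pm\eta)=\pi_P^*\big(\om'_P\pm\eta_P+\langle t,d\alpha_P\rangle\big)+\langle\aleph'\,dy\wedge\alpha_P\rangle . \]
The structure $J_1$ is given by a base structure $j$ and a connection $\alpha_P+\pi_P^*A$, where $A$ is small. Put $w=d\pi_P(v)$, $a=dy(v)$ and $b=\alpha_P(v)+A(w)$.

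For the base structure of $J_0$, the first summand is at least $2c|w|^2$ on $(v,J_0v)$. The constant $c>0$ depends only on $J_0$ and $\cF$, since $t$ and the base point range over compact sets. So for $j$ near that base structure, the first summand is at least $c|w|^2$ on $(v,J_1v)$. The second summand equals
\begin{multline*}
\langle\aleph'a,\,a-A(jw)\rangle+\langle\aleph'b,\,b-A(w)\rangle\\
\ge\tfrac12\langle\aleph'a,a\rangle+\tfrac12\langle\aleph'b,b\rangle-\tfrac12|A(jw)|^2-\tfrac12|A(w)|^2 .
\end{multline*}
For small $A$ the total is at least $\frac c2|w|^2+\frac12\langle\aleph'a,a\rangle+\frac12\langle\aleph'b,b\rangle$, independently of $\nu$. On the $Q$-end of $X_P$ the computation is the same, with the torus $T_Q/T_P$.
\end{proof}

\subsection{The rational case}

We state the part of \cite{VW} that follows the choice of a divisor.

\begin{theorem}[Venugopalan--Woodward]\label{thm:VW}
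Let $(X,\om',\Phi,\PP)$ be a tropical Hamiltonian action with a cutting datum and a cylindrical structure, and let $L$ be a Lagrangian brane disjoint from the necks. Suppose that $m\om'$ is integral on $(X,L)$ and on the cut spaces. Let $D\subset X-L$ be the gluing of a broken Donaldson divisor of degree $k$, with $u\cdot D=k\om'(u)$ for all disks $u$ bounding $L$.

Let $J_0$ be a locally strongly tamed cylindrical structure adapted to $D$, and let $\cU$ be a $C^0$-neighborhood of $J_0$ among cylindrical structures. Suppose that $c_1(u)\le k_*\om'(u)$ for all spheres in the manifolds $X^\nu$, and all orbifold spheres in the spaces $\ol X_P$, that are holomorphic for an element of $\cU$.

If $k$ exceeds a constant depending only on $k_*$, $m$ and $\dim X$, then the following hold.
\begin{enumerate}
\item Some element of $\cU$ forms a stabilizing pair with $D$, in the broken manifold and in every $X^\nu$.
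\item There are coherent regular perturbation data adapted to this pair, with values in $\cU$, for which counts weighted by $q^{\om'(u)}$ define strictly unital convergent algebras $CF(L)$ and $CF_\br(L)$.
\item Below any area bound, and for large $\nu$, gluing is a sign-preserving bijection between rigid broken disks and rigid disks in $X^\nu$.
\item There are convergent unital morphisms between the two algebras, inverse to each other up to convergent homotopies. Below any area bound, these are finite compositions of maps that count quilted and twice-quilted disks in the manifolds $X^\nu$, again for perturbations with values in $\cU$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Remark 5.6]{VW} together with Step 3 of the proof of \cite[Proposition 5.25]{VW}. Part (b) is \cite[Theorems 6.27, 10.2, 10.4, 10.5]{VW}. Parts (c) and (d) are \cite[Theorem 9.1, Propositions 10.31, 10.33]{VW}. The perturbations there are drawn from an arbitrarily small neighborhood of the background structure \cite[Definition 6.8]{VW}, which we take inside $\cU$.

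\subsection{Proof of Theorem \ref{thm:main}}

\ 

\step{1}{Choices that precede the approximation.}
Fix $J$, and the forms $\eta_1,\dots,\eta_r$. The local torus actions preserve $J$ and are free. So the line bundle $\det(TX,J)$ descends to $X_\infty$, and by Lemma \ref{lem:derham} the class $c_1(TX)$ has a closed basic representative $\gamma$. By the same lemma, $c_1(T\ol X_P)$ is represented by a closed basic form $\gamma_P$ near $\varpi^{-1}(\ol X_P)$. Extend $\gamma_P$ to a basic form on $X$ using a basic cutoff.

Scale down the $\eta_j$ and choose $k_*$ large, so that every form in
\[ \cF=\{\eta_1,\dots,\eta_r\}\cup\{\gamma/k_*\}\cup\{\gamma_P/k_*: P\in\PP\} \]
has norm at most $1/4$ in the metric $\om(\cdot,J\cdot)$.

\step{2}{The approximation and the divisor.}
Choose $\om'=\om+\sum_jx_j\eta_j$ as in Proposition \ref{prop:approx}, with $\sum_j|x_j|\le1/10$ and $|J'-J|\le1/20$. Choose $\theta$ so small that Lemma \ref{lem:adapt} gives $|J_0-J'|\le1/20$. Then choose $k$ large enough for both Proposition \ref{prop:div} and Theorem \ref{thm:VW}. This is possible because $k_*$ and $m$ are already fixed.

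For $\eta\in\cF$ we have
\[ (\om'\pm\eta)(v,J_0v)\ge\Big(\frac9{10}-\frac{11}{10}\Big(\frac1{40}+\frac14\Big)\Big)|v|^2\ge\frac12|v|^2 . \]
Scale down the dual complex until the necks miss $L$, the forms in $\cF$ are basic on them, and $D$ and $J_0$ are cylindrical on them. Let $\cU$ be given by Lemma \ref{lem:tame}.

Integrating the inequality of that lemma for $\gamma/k_*$ and $\gamma_P/k_*$ gives $c_1(u)\le k_*\om'(u)$ for spheres in $X^\nu$ and in $\ol X_P$. A sphere lying in a lower stratum $\ol X_Q$ is treated using $\psi_Q$. Thus Theorem \ref{thm:VW} applies to $\om'$.

Since $\om$ is a convex combination of the forms $\om'\pm\eta_j$, every element of $\cU$ is tamed by $\om$ on $X^1=X$. In particular $D$ is symplectic for $\om$.

\step{3}{The classes that occur.}
Let $G$ be the image of $H_2(X_\infty,L;\Z)$ in real homology. For a disk $u$ in $X^\nu$, quilted or not, let $\beta(u)\in G$ be the class of $\varpi\circ\psi_\nu\circ u$. For a broken disk, let $\beta(u)$ be the sum of the classes of the projections of its components to the cut spaces. In both cases the $\om$-area of $u$ is $\langle[\om],\beta(u)\rangle$, and likewise for $\om'$.

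Gluing preserves $\beta$ for large $\nu$. Indeed, a closed basic form is pulled back from $Y_P$ on the $P$-neck. Its integral over the glued disk therefore converges to the sum of its integrals over the projected components, by convergence on compact sets and exponential decay along the long cylinders. Since $G$ is a lattice, the classes eventually agree.

By Lemma \ref{lem:tame} and Theorem \ref{thm:VW}(c), every configuration that is counted has its class in the monoid
\[ M=\{\beta\in G:\ |\eta_j(\beta)|\le\om'(\beta)\ \text{ for } j=1,\dots,r\}. \]
The classes $[\eta_j]$ form a basis of the dual space of $G\otimes\R$. Hence $M$ has only finitely many elements below any bound on $\om'$, and $\om'$ is positive on $M-\{0\}$.

\step{4}{Changing the weights.}
Let $R$ be the ring of all formal sums $\sum_{\beta\in M}c_\beta z^\beta$ with $c_\beta\in\Lambda_{\ge0}$. In every count of Theorem \ref{thm:VW}, replace the weight $q^{\om'(u)}$ by $z^{\beta(u)}$, keeping the signs, holonomies and combinatorial factors.

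The relations for the algebras, morphisms and homotopies in \cite{VW} are obtained by counting the ends of compact one-dimensional moduli spaces. The class $\beta$ is locally constant on these spaces, and is the sum of the classes of the pieces at each end. So the relations hold separately in each class, that is, over $R$. Compositions of morphisms and homotopies are defined over $R$ as well. The limit $\nu\to\infty$ is stationary below each bound on $\om'$, hence in each class. We obtain strictly unital algebras and a homotopy equivalence over $R$, whose terms with no inputs involve only classes $\beta\neq0$.

Now let $\Omega=[\om']+\sum_jy_j[\eta_j]$ with $\sum_j|y_j|<1$. On $M$,
\[ \Omega(\beta)\ge\Big(1-\sum_j|y_j|\Big)\om'(\beta). \]
Therefore $z^\beta\mapsto q^{\Omega(\beta)}$ defines a continuous ring homomorphism $R\to\Lambda_{\ge0}$, which sends $z^\beta$ to an element of positive valuation for $\beta\ne0$. Applying it gives convergent algebras and a convergent homotopy equivalence, with areas measured by $\Omega$. These classes $\Omega$ form a neighborhood of $[\om]$, which is the case $y=-x$. \qed

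\section{Cuts over affine manifolds}\label{sec:affine}

The following definition retains only the local data of a cut.

\begin{definition}{\rm(Polarized cut)}
Let $B^\vee$ be a finite complex of embedded lattice polytopes, glued along faces by lattice-affine isomorphisms. For a cell $\Delta$, let $T_\Delta$ be the torus whose coweight lattice is the lattice of directions of $\Delta$. A \emph{polarized cut} of $X$ consists of
\begin{enumerate}
\item a partition $X=\bigsqcup_\Delta X(\Delta)$;
\item for each $\Delta$, a free Hamiltonian $T_\Delta$-action on an open set $U_\Delta\supset X(\Delta)$, with moment map $\mu_\Delta$.
\end{enumerate}
We require the following. If $x\in U_\Delta$ and $F$ is the face of $\Delta$ on which $\mu_\Delta(x)$ is maximal, then $x\in X(F)$, and near $x$ the map $\mu_F$ is the restriction of $\mu_\Delta$. The \emph{cut locus} is the union of the $X(\Delta)$ with $\dim\Delta>0$.
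\end{definition}

A tropical Hamiltonian action with a dual complex gives a polarized cut, with $X(P^\vee)=\Phinv(P^\circ)$. Indeed, the conditions on the edge lengths of a dual complex are rational linear equations, so the lengths may be taken to be integers. The same applies to an action with values in an affine manifold with singularities \cite[Definition 3.16]{VW}, provided the torus actions are free and a dual complex exists.

\begin{proof}[Proof of Theorem \ref{thm:affine}]
\ 

\step{1}{A triangulation.}
Dilating $B^\vee$ does not change the cut. The barycentric subdivision of $B^\vee$ is a simplicial complex, and it is a projective subdivision. By the theorem of Knudsen, Mumford and Waterman \cite[Chapter III, Theorem 4.1]{KKMS}, a dilate of it has a projective subdivision into unimodular simplices.

We obtain vertices $w_1,\dots,w_N$ and heights $h_1,\dots,h_N$ with the following property. For any cell $\Delta$ and any linear function $\mu$ on it, the vertices $w_i\in\Delta$ that maximize $\mu(w_i)-h_i$ span a unimodular simplex of the triangulation. If $B^\vee$ is already a simplicial complex of unimodular simplices, we leave it undivided and take $h_i=0$.

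\step{2}{Local moment maps.}
Cover $X$ by finitely many open sets $O_a$, where $O_a$ is $T_{\Delta_a}$-invariant and has compact closure in $U_{\Delta_a}$. For small $\eps>0$, define $\Phi^a:O_a\to\R^N/\R(1,\dots,1)$ by
\[ \Phi^a_i=\langle\mu_{\Delta_a},w_i\rangle-\eps h_i\qquad\text{for }w_i\in\Delta_a . \]
Let each remaining coordinate be the average of these, minus one. The choice of an origin in $\Delta_a$ has no effect on the class of $\Phi^a$.

Let $x_0\in\ol O_a\cap\ol O_b$, and let $x_0\in X(F)$. For $x$ near $x_0$ and $\eps$ small, the largest coordinates of both $\Phi^a(x)$ and $\Phi^b(x)$ belong to vertices of $F$. For such vertices, the differences of coordinates are
\begin{equation}\label{eq:diff}
\langle\mu_F,w_i-w_j\rangle-\eps(h_i-h_j)
\end{equation}
in both charts. By compactness, one $\eps$ works everywhere. So the set $I(x)$ of largest coordinates does not depend on the chart. Neither do the differences \eqref{eq:diff} near $x$, for $i,j\in I(x)$.

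\step{3}{The global moment map.}
Patch the maps $\Phi^a$ by a partition of unity, and call the result $\Phi$. Convex combinations preserve both the set $I(x)$ and these differences. Let $\PP$ be the normal fan of the standard simplex. Its cone $P_I$ consists of the points whose coordinates indexed by $I$ are maximal.

Near $\Phinv(P_I)$, the functions $\Phi_i-\Phi_j$ with $i,j\in I$ are given by \eqref{eq:diff}. This holds along entire orbits, since $I(x)$ is constant on the orbits in each $O_a$. The vertices $w_i$, $i\in I$, span a unimodular simplex. So these functions generate the action of an embedded copy of $T_{P_I}$ in $T_F$, and that action is free.

Thus $\Phi$ is a tropical Hamiltonian action. The fan $\PP$ is generic and regular, so it has a cutting datum by Theorem \ref{thm:datum}(b). On a compact set disjoint from the original cut locus, $I(x)$ is a single vertex once $\eps$ is small. Hence the new cut locus lies in any given neighborhood of the old one. In the unimodular simplicial case, $I(x)$ is the vertex set of the cell $F$ with $x\in X(F)$, so the strata and their torus actions are unchanged.
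\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[Aur]{Aur} F.~Aurenhammer, \emph{A criterion for the affine equivalence of cell complexes in $\R^d$ and convex polyhedra in $\R^{d+1}$}, Discrete Comput. Geom. 2 (1987).

\bibitem[Au]{Au} D.~Auroux, \emph{A remark about Donaldson's construction of symplectic submanifolds}, J. Symplectic Geom. 1 (2002).

\bibitem[AGM]{AGM} D.~Auroux, D.~Gayet and J.-P.~Mohsen, \emph{Symplectic hypersurfaces in the complement of an isotropic submanifold}, Math. Ann. 321 (2001).

\bibitem[CW1]{CW1} F.~Charest and C.~Woodward, \emph{Floer trajectories and stabilizing divisors}, arXiv:1401.0150.

\bibitem[CW2]{CW2} F.~Charest and C.~Woodward, \emph{Floer cohomology and flips}, arXiv:1508.01573.

\bibitem[CM]{CM} K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007).

\bibitem[Da]{Da} C.~Davis, \emph{The set of non-linearity of a convex piecewise-linear function}, Scripta Math. 24 (1959).

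\bibitem[D]{D} S.~K.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).

\bibitem[TZ]{TZ} M.~Farajzadeh Tehrani and A.~Zinger, \emph{Normal crossings degenerations of symplectic manifolds}, arXiv:1603.07661.

\bibitem[F]{F} K.~Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010).

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[O]{O} E.~Opshtein, \emph{Singular polarizations and symplectic embeddings}, arXiv:1011.6358.

\bibitem[VW]{VW} S.~Venugopalan and C.~Woodward, \emph{Tropical Fukaya algebras}, arXiv:2004.14314. Numbering refers to the version in book form.

\bibitem[VW2]{VW2} S.~Venugopalan and C.~Woodward, \emph{Splitting the diagonal for broken maps}, arXiv:2504.15583.

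\bibitem[VW3]{VW3} S.~Venugopalan and C.~Woodward, \emph{Tropical disk potentials for almost toric manifolds}, arXiv:2604.03161.

\bibitem[Ve]{Ve} A.~Verona, \emph{Le th\'eor\`eme de de Rham pour les pr\'estratifications abstraites}, C. R. Acad. Sci. Paris 273 (1971).

\bibitem[W]{W} C.~Woodward, \emph{Holomorphic disks and tropical Lagrangians}, arXiv:2604.27079.

\end{thebibliography}
\end{document}
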